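\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\vp}{\varphi}
\newcommand{\bT}{\mathbb T}
\newcommand{\bR}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title[Vanishing viscosity limit for large wall velocities]
{Vanishing viscosity limit in a periodic strip for an arbitrary nonnegative wall velocity}
\author{Claude}
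\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady 2D Navier--Stokes flows in a periodic strip whose lower wall is at rest and whose upper wall slides with velocity $g(x)$. Fei, Pan and Zhao justified the boundary layer expansion around a Couette flow when $g$ is close to a positive constant. We justify it for every smooth $g\ge0$ that is not identically zero. The oscillation of $g$ may be arbitrarily large and $g$ may vanish on intervals, so all boundary layers without reverse flow are covered. The convergence rate is optimal, and no monotonicity, concavity or spectral condition is imposed. We also show that the sign condition cannot simply be dropped: for $g=\alpha+\delta\sin x$ with $\delta/\alpha$ large, the Prandtl system has no smooth decaying periodic boundary layer.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bT=\bR/2\pi\mathbb Z$ and $\Omega=\bT\times(0,1)$. This paper concerns the steady Navier--Stokes system
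\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\bu^\e\cdot\na\bu^\e+\na p^\e-\e^2\Delta\bu^\e=0,\qquad \na\cdot\bu^\e=0\quad\text{in }\Omega,\\
&\bu^\e|_{y=1}=(g(x),0),\qquad \bu^\e|_{y=0}=(0,0),
\end{aligned}\right.
\end{equation}
where both $\bu^\e=(u^\e,v^\e)$ and $p^\e$ are periodic in $x$. For $g\ge0$, the Prandtl--Batchelor theory \cite{Bat,Wood} predicts that $\bu^\e$ tends to the Couette flow $(Ay,0)$ as $\e\to0$, with
\begin{equation}\label{A}
A=\Big(\frac1{2\pi}\int_\bT g^2\,dx\Big)^{1/2}.
\end{equation}
Near the upper wall the flow should be described, in the variable $Y=(1-y)/\e$, by the Prandtl system
\begin{equation}\label{pr}
\left\{
\begin{aligned}
&UU_x+VU_Y=U_{YY},\qquad (U,V)=(\Psi_Y,-\Psi_x)\quad\text{in }\bT\times(0,\infty),\\
&\Psi(x,0)=0,\qquad U(x,0)=g(x),\qquad U-A\in\cS.
\end{aligned}\right.
\end{equation}
Here $\cS$ is the Fr\'echet space of smooth functions on $\bT\times[0,\infty)$ which, with all their derivatives, decay faster than any power of the second variable.

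Fei, Pan and Zhao \cite[Theorem 1.1]{FPZ} proved this prediction, with error $O(\e)$, for $g=\alpha+\delta f$ with $\alpha>0$ and $\delta$ sufficiently small. Their profile $u_p^{(0)}(x,\zeta)$ is $U(x,-\zeta)-A$. Our main result removes the smallness assumption, and strict positivity as well.

\begin{theorem}\label{main}
Let $\cG$ be a set of nonnegative functions that is bounded in $C^\infty(\bT)$ and on which \eqref{A} has a positive lower bound. For each $g\in\cG$, the system \eqref{pr} has exactly one solution with $U>0$ for $Y>0$. There are $\e_0,c,C>0$, depending only on $\cG$, such that for $g\in\cG$ and $0<\e\le\e_0$ the system \eqref{ns} has a smooth solution with
\begin{equation}\label{est}
\Big\|u^\e-Ay-\Big(U\Big(x,\frac{1-y}\e\Big)-A\Big)\Big\|_{L^\infty(\Omega)}+\|v^\e\|_{L^\infty(\Omega)}\le C\e .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] no other velocity field solving \eqref{ns} lies within $L^\infty$ distance $c\e^2$ of $\bu^\e$;
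\item[(ii)] for every $N$ and every $\Omega'\Subset\Omega$, the function $u^\e_y-v^\e_x$ differs from a constant $A+O(\e)$ by $O(\e^N)$ in $H^1(\Omega')$;
\item[(iii)] if $g$ is not constant, then $\liminf_{\e\to0}\e^{-1}\|v^\e\|_{L^\infty}>0$.
\end{itemize}
\end{theorem}

In particular, \eqref{est} holds for each smooth $g\ge0$, $g\not\equiv0$. For $g=\alpha+\delta f$ it holds for every $\delta$ such that $g$ has these properties. It cannot be extended to all $\delta$.

\begin{theorem}\label{non}
Let $g\in C^\infty(\bT)$ be negative on $I_-=(a,b)$ and positive on $I_+=(b,a+2\pi)$. If \eqref{pr} has a solution for some $A\in\bR$, with no sign imposed on $U$, then
\begin{equation}\label{nec}
\frac1{|I_-|}\int_{I_-}g^2\le\frac49(\max g)^2\qquad\text{or}\qquad
\frac1{|I_+|}\int_{I_+}g^2\le\frac49(\min g)^2 .
\end{equation}
Hence for $g=\alpha+\delta\sin x$ with $\delta/\alpha$ large, \eqref{pr} has no solution for any $A$.
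\end{theorem}

\begin{remark}
Three comments on the scope of these results are in order.
\begin{itemize}
\item \textbf{The whole range without reverse flow.} A layer with $U\ge0$ can exist only if $g\ge0$. Data $g\le0$ reduce to this case by reflection in $x$.
\item \textbf{Walls partly at rest.} On an interval where $g=0$, an order-one Prandtl layer meets a motionless wall. Nothing is assumed about the length of the interval or the shape of the layer.
\item \textbf{What is not proved.} We do not decide the case of sign-changing $g$ beyond Theorem \ref{non}. For $g=\alpha+\delta\sin x$, for instance, a bounded range of $\delta/\alpha>1$ remains open. Nor do we exclude other solutions of \eqref{ns} far from $\bu^\e$.
\end{itemize}
\end{remark}

We now describe earlier work. For nearly constant data, periodic Prandtl layers were constructed by Kim \cite{Kim}. Drivas, Iyer and Nguyen \cite{DIN} treated small perturbations of a variable Euler slip. Fei, Gao, Lin and Tao \cite{FGLT1,FGLT2} justified the expansion on a disk and on an annulus, and \cite{FPZ} added the motionless wall with its weak layer of thickness $\e^{2/3}$. More recently, Pan, Zhao and Zhao \cite{PZZ} studied an expanding annulus, Jia and Tao \cite{JT} counter-moving walls, and Chen, Wang and Wang \cite{CWW} Navier friction conditions. Whenever an order-one layer is present, all these results require its amplitude to be small compared with the wall speed. Gui, Xie and Xu \cite{GXX} study which Euler flows can occur as vanishing viscosity limits.

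Large steady layers have been treated in other settings: over a short moving plate by Guo and Nguyen \cite{GN}, and over a motionless wall for short length or period \cite{GI,GM}, under a spectral assumption \cite{CWZ}, for concave profiles \cite{GZ}, and near the Blasius flow \cite{IM}. On the negative side, Renardy \cite{Ren} ruled out periodic layers over a stationary wall, and Klemp and Acrivos \cite{KA} described the breakdown of the layer over a plate that moves upstream too fast.

As in \cite{FPZ}, we construct an approximate solution of high order and then solve for the error. Smallness has to be removed from both parts.

\step{Construction of an approximate solution.} In von Mises variables \eqref{pr} is a time-periodic porous medium equation, which degenerates at the zeros of $g$. We use barriers in the tradition of Oleinik \cite{OS}, and a maximum principle of Aronson--B\'enilan type \cite{AB}, to obtain bounds independent of $\min g$. An energy estimate near the wall then gives smoothness.

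\step{Linear stability.} We divide the stream function of the error by the background velocity. This quotient is due to Gao and Zhang \cite{GZ}, following \cite{GN,GI}. Two estimates control it up to lower order terms which are not small. We remove those terms by compactness. A compactness argument with test functions constant on streamlines was used in \cite{JT}, for small layers, to cross an interior zero of the Euler flow. Here the difficulty is the layer itself. We pass to the limit at the scale of the layer and reach the linearized Prandtl operator
\begin{equation}\label{P}
\cP\Phi=U\Phi_{xY}+V\Phi_{YY}+U_x\Phi_Y-U_Y\Phi_x-\Phi_{YYY}.
\end{equation}
An $L^1$ argument shows that $\cP$ has no kernel, whatever the size of the layer.

\smallskip
We write $\|\cdot\|$ for the $L^2$ norm and $\na^\perp=(\p_y,-\p_x)$. The $x$-mean of $f$ is $\bar f$, we put $\tilde f=f-\bar f$, and $\p_x^{-1}\tilde f$ is the primitive with zero mean. Constants, including those in $\ls$ and $O(\cdot)$, may depend on $\cG$ and on the order of the expansion, but not on $\e$ or on $g\in\cG$. Bounded sets are understood in the same uniform sense. We use the classical existence, comparison and regularity theory of uniformly parabolic equations \cite{LSU}, Moser's Harnack inequality \cite{Mos}, and $H^2$ regularity for the Stokes problem \cite{Gal}.

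Section \ref{s2} proves the linear estimate, and Section \ref{s3} deduces Theorem \ref{main}. Section \ref{s4}, which does not depend on them, treats \eqref{pr} and constructs the approximate solution. Theorem \ref{non} is proved in the Appendix.

\section{$H^1$ linear stability estimates of the error equation}\label{s2}

Put $\eta=y/\e^{2/3}$. Fix a smooth $\chi$ equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. By Proposition \ref{prandtl} below, $U-A$ is bounded in $\cS$ and $U\ge c\min(1,Y)$. The next lemma is proved in Section \ref{s44}.

\begin{lemma}\label{app}
For each integer $N\ge5$ there is a stream function
\begin{equation}\label{psia}
\psi^a=\tfrac12A^\e y^2+\e\psi_e(x,y)-\e\chi(1-y)\Psi_p(x,Y)+\e^{5/3}\chi(y)\hat\Psi_p(x,\eta)
\end{equation}
with the following properties. The constant $A^\e$ is $A+O(\e)$. The function $\psi_e$ is harmonic and bounded in $C^\infty(\overline\Omega)$. The functions $\Psi_p$, $\hat\Psi_p$ and $\e^{-1}(\p_Y\Psi_p-U+A)$ are bounded in $\cS$. The field $\bu^a=(u^a,v^a)=\na^\perp\psi^a$ satisfies the boundary conditions in \eqref{ns}, and for some periodic $p^a$,
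\[
\mathbf R:=\bu^a\cdot\na\bu^a+\na p^a-\e^2\Delta\bu^a\quad\text{satisfies}\quad\|\mathbf R\|\ls\e^{N+4}.
\]
The fields $\bu^a$ for two values of $N$ differ by $O(\e^5)$ in $L^\infty$.
\end{lemma}

Let $\mathcal X$ be the space of divergence-free fields in $H^2\cap H^1_0(\Omega)$. The error $\bu=\bu^\e-\bu^a\in\mathcal X$ must solve
\begin{equation}\label{err}
L\bu+\na p=-\mathbf R-\bu\cdot\na\bu,\qquad
L\bu:=-\e^2\Delta\bu+\bu^a\cdot\na\bu+\bu\cdot\na\bu^a .
\end{equation}

\begin{proposition}\label{lin}
For small $\e$, all $\bu\in\mathcal X$ and all $p\in H^1(\Omega)$,
\[
\e^2\|\bu\|_{H^1}\ls\|L\bu+\na p\|.
\]
\end{proposition}

We begin with bounds on the coefficients. Set
\begin{gather*}
t=y+\e^3,\qquad d=y(1-y),\qquad \rho=(1+Y)^{-4},\qquad \varpi=\rho+\e^2t^{-1/2},\\
u^\flat=u^a-Ay,\qquad W=u^a+A\e^3=At+u^\flat,\qquad \Gamma=v^a\Delta W-W\Delta v^a .
\end{gather*}
Since $\rho\ls\e^4$ for $y\le1/2$, we have $(\e+\rho)^2t^{-1/2}\ls\varpi$.

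\begin{lemma}\label{coef}
For small $\e$ we have $W>0$ on $\overline\Omega$, and
\begin{gather}
y\min(1,Y)\ls W\ls t,\qquad |v^a|+|v^a_x|\ls\e y,\label{c1}\\
|u^\flat|+|u^\flat_x|+d|\na u^\flat|+d|\Delta v^a|+\e|\na W|+\e d|\na^2W|\ls\e+\rho,\label{c2}\\
\e^2|\na^2W|+\e^2d|\na^3W|+d|\Gamma|+|v^au^\flat_y|\ls\varpi.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{psia} and the harmonicity of $\psi_e$, for all $j,k,l\ge0$,
\begin{align*}
|\p_x^j\p_y^ku^\flat|&\ls\e+\e^{-k}(1+Y)^{-l}+\e^{1-2k/3}(1+\eta)^{-l},\\
|\Delta W|&\ls\e^{-2}(1+Y)^{-l}+\e^{-1/3}(1+\eta)^{-l},\\
|\Delta v^a|&\ls\e^{-1}(1+Y)^{-l}+\e^{1/3}(1+\eta)^{-l}.
\end{align*}
The function $u^a-yU$ vanishes on both walls, is $O(\e)$, and has $y$-derivative $O(\e^{1/3}+\rho)$. Hence it is $O(\e^{1/3}y\min(1,Y))$, which gives the claims on $W$. The function $\p_x^jv^a$ is $O(\e)$, vanishes at $y=0$, and has $y$-derivative $-\p_x^{j+1}u^\flat=O(\e)$ for $y\le1/2$. This proves \eqref{c1}. The other bounds follow from the three displayed estimates, because $d\le\e Y$, $d\le y=\e^{2/3}\eta$, and $\e^{5/3}(1+\eta)^{-1/2}\le\e^2t^{-1/2}$.
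\end{proof}

Put $\mathbf f=L\bu+A\e^3\bu_x+\na p$. This replaces $\bu^a$ in $L$ by $\mathbf W=(W,v^a)$. It suffices to prove $\e^2\|\bu\|_{H^1}\ls\|\mathbf f\|$, since the added term can then be absorbed.

Write $\bu=\na^\perp\phi$ with $\phi(x,0)=0$. Then $\phi(x,1)$ is a constant $m$. For every $\xi\in H^2(\Omega)$ with $\na\xi=0$ on the walls, testing against $\na^\perp\xi$ gives
\begin{equation}\label{w0}
\e^2\int\Delta\phi\,\Delta\xi+\int(\Delta\phi\,\mathbf W+\Delta\psi^a\,\bu)\cdot\na\xi=\int\mathbf f\cdot\na^\perp\xi .
\end{equation}
Fix a smooth $s(y)$ equal to $0$ for $y\le1/3$ and to $1$ for $y\ge2/3$. Define
\[
\vp=\phi-ms,\qquad q=\vp/W .
\]
Both belong to $H^2_0(\Omega)$. We work with
\begin{gather*}
D=\e\|\sqrt W\,\na^2q\|,\qquad K^2=\int\varpi|\na q|^2+\e^2m^2,\qquad F=\e^{-1}\|\mathbf f\|,\\
P^2=\int t^{1/2}|\na\tilde\vp|^2+t^{-3/2}\tilde\vp^2 .
\end{gather*}
On the support of $s'$ we have $\Delta\psi^a=A^\e$. So for $\xi\in H_0^2$, integration by parts turns \eqref{w0} into
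\begin{equation}\label{w1}
\e^2\int\Delta\vp\,\Delta\xi+T(\xi)=\ell(\xi),
\end{equation}
where
\begin{align*}
T(\xi)&=\int(W\Delta\vp-\vp\Delta W)\xi_x+(v^a\Delta\vp-\vp\Delta v^a)\xi_y,\\
\ell(\xi)&=\int\mathbf f\cdot\na^\perp\xi+m\int s'''(\e^2\xi_y+v^a\xi).
\end{align*}
As $v^a$ has zero $x$-mean,
\begin{equation}\label{ell}
|\ell(\xi)|\ls\e(F+K)\|\na\xi\|+K\|t^2\xi_x\|.
\end{equation}

Write $[q]=|\na q|+|q|/d$. Hardy's inequality $\int\omega h^2/z^2\,dz\le4\int\omega h'^2\,dz$ holds if $h(0)=0$ and the weight $\omega(z)$ is nonincreasing. On each half of the strip, $\varpi$ is comparable to a nonincreasing function of the distance to the wall. This gives the first of the bounds
\begin{equation}\label{hardy}
\int\varpi[q]^2\ls K^2,\qquad [\vp]\ls t[q],\qquad \e\|t^{-1/4}\na^2\vp\|\ls D+K .
\end{equation}
The second holds because $d|\na W|\ls t$ by \eqref{c2}. The third follows from $\e|\na^2\vp|\ls\e W|\na^2q|+(\e+\rho)[q]$. Note that $L^2$ bounds with weights depending only on $y$ pass from $\vp$ to $\tilde\vp$ and $\p_x^{-1}\tilde\vp$.

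\subsection{The positivity estimate}

\begin{lemma}\label{pos}
For small $\e$, $P+\|t^{5/4}\na\tilde q\|\ls D+K+F$.
\end{lemma}

\begin{proof}
Take $\xi=t^{-1/2}h$ in \eqref{w1}, where $h=\p_x^{-1}\tilde\vp$. By \eqref{hardy} and the definition of $P$,
\[
\e\|\na\xi\|\ls K,\qquad \|t^{3/4}\na\xi\|+\|t^{3/4}\na\xi_x\|+\|t^2\xi_x\|\ls P.
\]
Thus $|\ell(\xi)|\ls K(F+K+P)$. The viscous term is
\[
\e^2\int\Delta\tilde\vp\,\big(t^{-1/2}\Delta h-t^{-3/2}h_y+\tfrac34t^{-5/2}h\big).
\]
Its first part vanishes because $\Delta\tilde\vp=\p_x\Delta h$. The rest is at most $C\e^2\|t^{-1/4}\Delta\vp\|\,\|t^{-5/4}[\vp]\|\ls(D+K)K$. Next, since $W=At+u^\flat$,
\[
T(\xi)=A\int t^{1/2}\tilde\vp\Delta\tilde\vp-\int(u^\flat\na\vp-\vp\na u^\flat)\cdot\na\xi_x+\int(v^a\Delta\vp-\vp\Delta v^a)\xi_y .
\]
The first term equals $-A\int(t^{1/2}|\na\tilde\vp|^2+\frac18t^{-3/2}\tilde\vp^2)$. By \eqref{c1}, \eqref{c2} and \eqref{hardy}, the two expressions in parentheses are bounded by $Ct\big((\e+\rho)[q]+\e|\Delta\vp|\big)$. So the other two terms are $O((D+K)P)$. Altogether $P^2\ls(D+K)(P+K)+FK$, which bounds $P$.

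Finally $Aq=\vp/t-u^\flat q/t$. We have $\|t^{5/4}\na(\tilde\vp/t)\|\ls P$ and $|\na(u^\flat q/t)|\ls(\e+\rho)[q]/t$. Hence $\|t^{5/4}\na\tilde q\|\ls P+K$.
\end{proof}

\subsection{Energy estimates}

\begin{lemma}\label{en}
For small $\e$, $D+P+\|t^{5/4}\na\tilde q\|\ls K+F$.
\end{lemma}

\begin{proof}
Take $\xi=q$ in \eqref{w1}. Integration by parts produces no boundary terms, and gives
\[
\int\Delta\vp\Delta q=\int\na^2\vp:\na^2q=\int W|\na^2q|^2-\Delta W|\na q|^2-\na^2W(\na q,\na q)-q\na\Delta W\cdot\na q .
\]
By \eqref{c3}, the viscous term is at least $D^2-CK^2$. For the transport term use
\[
W\Delta\vp-\vp\Delta W=\na\cdot(W^2\na q),\qquad
v^a\Delta\vp-\vp\Delta v^a=Wv^a\Delta q+2v^a\na W\cdot\na q+\Gamma q .
\]
We obtain $T(q)=\int\mathcal M(\na q)+\int\Gamma qq_y$, where
\[
\mathcal M(\na q)=WW_x|\na q|^2+\tfrac12(Wv^a)_y(q_x^2-q_y^2)-(Wv^a)_xq_xq_y+2v^a(\na W\cdot\na q)q_y .
\]
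The term with $\Gamma$ is $O(K^2)$ by \eqref{c3}. The coefficients of $\mathcal M$ are $O(\e t+\rho)$. The coefficient of $q_y^2$ is $\frac32(WW_x+v^aW_y)$, and its $x$-mean is $\frac32\overline{v^au^\flat_y}=O(\varpi)$. Splitting $q=\bar q+\tilde q$, we find
\[
\Big|\int\mathcal M(\na q)\Big|\ls\int\varpi\,\bar q_y^2+\int(\e t+\rho)|\na\tilde q|\big(|\na\tilde q|+|\bar q_y|\big)\ls K^2+K\|t^{5/4}\na\tilde q\|.
\]
With \eqref{ell} and Lemma \ref{pos} this gives $D^2\ls K(D+K+F)$, and the lemma follows.
\end{proof}

\subsection{Removal of the lower order terms}

\begin{proof}[Proof of Proposition \ref{lin}]
By \eqref{hardy} and Lemma \ref{en}, $\e\|\phi\|_{H^2}\ls K+F$. It remains to prove $K\ls F$ for small $\e$. If this fails, there is a sequence of data $g\in\cG$ and fields with
\[
\e\to0,\qquad K=1,\qquad F\to0 .
\]
We omit the index and pass to subsequences freely. The quantities in Lemma \ref{en} are bounded. We may assume that $g$, $A$ and $U-A$ converge in $C^\infty$, $\bR$ and $\cS$. From now on $A,U,V$ denote the limits. They solve \eqref{pr}, and $U\ge c\min(1,Y)$. Introduce the inner unknowns and derivatives
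\[
\vp=\e^{1/2}\Phi(x,Y),\qquad q=\e^{1/2}Q(x,Y),\qquad \na_\e=(\e\p_x,\p_Y),\qquad\Delta_\e=\e^2\p_x^2+\p_Y^2 .
\]

\step{Step 1. Reduction to local convergence.} Let $e(y)=\|\na q(\cdot,y)\|_{L^2(\bT)}$. The bound on $D$ gives $\e^2\int y\min(1,Y)e'^2dy\ls1$. Since $K=1$, we have $\e e^2\ls1$ at some point with $1\le Y\le2$. By the Cauchy--Schwarz inequality,
\[
\e e^2\ls1+Y+|\log Y|\quad(y\ge\tfrac12),\qquad \e^2e^2\ls1+|\log d|\quad(0<y<1).
\]
So the contribution of $\{d<\lambda\}$ to $\int\e^2t^{-1/2}e^2dy$ tends to zero with $\lambda$, uniformly in $\e$. The same holds, up to $O(\e^2)$, for the contribution of $\{Y\notin(\lambda,1/\lambda)\}$ to $\int\rho e^2dy=\int\rho|\na_\e Q|^2dxdY$. To contradict $K=1$ it therefore suffices to show
\begin{gather}
\e m\to0,\qquad \e\na q\to0\ \text{ in }L^2_{\rm loc}(\Omega),\label{out}\\
\na_\e Q\to0\ \text{ in }L^2_{\rm loc}(\bT\times(0,\infty)).\label{in}
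\end{gather}

\step{Step 2. The outer limit.} The sequence $\e\phi$ converges weakly in $H^2$ and strongly in $H^1$. Since $P$ is bounded, the limit is a function $\phi_*(y)$. It satisfies $\phi_*(0)=\phi_*'(0)=\phi_*'(1)=0$.

We use a linear form of Batchelor's argument. Let $G'\in C_c^\infty(0,A/2)$ and take $\xi=G(\psi^a+Wy-u^ay)$ in \eqref{w0}. The argument of $G$ is the stream function of $\mathbf W$, since $W-u^a$ is constant. Thus $\mathbf W\cdot\na\xi=0$. Also $\na\xi$ is supported in a fixed compact subset of $\Omega$, where $\Delta\psi^a=A^\e+O(\e^3)$, and $\int\bu\cdot\na\xi=0$. Hence $\e\int\Delta\phi\Delta\xi=O(F+\e)$, and in the limit
\[
\int_0^1\phi_*''\,\big(G(Ay^2/2)\big)''dy=0 .
\]
Here $(G(Ay^2/2))'$ is an arbitrary element of $C_c^\infty(0,1)$. So $\phi_*'''=0$, and the boundary conditions force $\phi_*=0$. This proves \eqref{out}.

\step{Step 3. The inner limit.} By \eqref{hardy} and Lemma \ref{en},
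\begin{equation}\label{ib}
\int_{\{Y<1/(2\e)\}}\big(|\na_\e^2\Phi|^2+\tilde\Phi_Y^2+\tilde Q_Y^2\big)dxdY\ls1 .
\end{equation}
Also $Q$, $\na_\e Q$ and $\na_\e^2Q$ are bounded in $L^2_{\rm loc}(\bT\times(0,\infty))$. In the variables $(x,Y)$ we have $W\to U$ and $V^\e:=-v^a/\e\to V$ locally smoothly. For $X\in H^2$ supported in a fixed compact subset of $\{Y>0\}$, the choice $\xi=\e^{1/2}X$ in \eqref{w1} gives
\begin{equation}\label{w2}
\int\Delta_\e\Phi\Delta_\e X+(W\Delta_\e\Phi-\Phi\Delta_\e W)X_x+(V^\e\Delta_\e\Phi-\Phi\Delta_\e V^\e)X_Y=O(\e F\|\na_\e X\|).
\end{equation}
Let $\Phi_*$ be a weak limit of $\Phi$. Then $\p_Y^2\Phi_*$ and $\p_Y\tilde\Phi_*$ belong to $L^2(\bT\times(0,\infty))$, and $\Phi_*=\p_Y\Phi_*=0$ at $Y=0$. The limit of \eqref{w2} says that $\p_Y\cP\Phi_*=0$. So $\cP\Phi_*$ is a distribution in $x$ alone.

Test this distribution against $a(x)R^{-1}\kappa(Y/R)$, where $\kappa\in C_c^\infty(1,2)$ has integral $1$, and let $R\to\infty$. The first, second and last terms of \eqref{P} contribute $O(R^{-1/2})$ by the $L^2$ bounds. The other two tend to zero because $U_x,U_Y\in\cS$. Hence $\cP\Phi_*=0$, and Lemma \ref{liou} gives $\Phi_*=0$. Thus $Q\rightharpoonup0$ locally in $\{Y>0\}$.

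\step{Step 4. High frequencies.} Let $Q^M$ be the part of $Q$ with Fourier frequencies $|k|>M$. Each Fourier coefficient of $Q$ is bounded in $H^2_{\rm loc}(0,\infty)$ and tends weakly to zero. So for fixed $M$,
\begin{equation}\label{low}
Q-Q^M\to0,\qquad \na_\e(Q-Q^M)\to0\quad\text{in }L^2_{\rm loc}.
\end{equation}
For $\theta\in C_c^\infty(0,\infty)$ take $X=\theta(Y)^2\p_x^{-1}Q^M$ in \eqref{w2}. Then $\|\na_\e X\|+\|\Delta_\e X\|\le C_\theta/M$. This bounds every term but the one with $X_x$. As $W\Delta_\e\Phi-\Phi\Delta_\e W=\na_\e\cdot(W^2\na_\e Q)$, we get
\[
\Big|\int W^2\na_\e Q\cdot\na_\e(\theta^2Q^M)\Big|\le C_\theta/M .
\]
By \eqref{low} we may replace $Q$ and $Q^M$ here by $\tilde Q$, with an error $o(1)$. Since $M$ is arbitrary,
\[
\int W^2|\na_\e(\theta\tilde Q)|^2-\int W^2\theta'^2\tilde Q^2=\int W^2\na_\e\tilde Q\cdot\na_\e(\theta^2\tilde Q)\to0 .
\]
By Hardy's inequality and \eqref{ib}, $\int W^2\theta'^2\tilde Q^2\ls\sup|Y\theta'|^2$. A slowly varying function of $\log Y$ gives a cutoff $\theta$ equal to $1$ on any prescribed compact set, with $\sup|Y\theta'|$ as small as we please. Hence $\na_\e\tilde Q\to0$ in $L^2_{\rm loc}$. Together with \eqref{low} this proves \eqref{in}.
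\end{proof}

\section{$H^2$ estimate and existence for the error equation}\label{s3}

\begin{proposition}\label{exist}
For $N\ge5$ and small $\e$, equation \eqref{err} has a solution $\bu\in\mathcal X$ with $\|\bu\|_{H^2}\ls\e^N$.
\end{proposition}

\begin{proof}
Modulo gradients, $L$ is a compact perturbation of the Stokes operator, and it is injective by Proposition \ref{lin}. So $L\bu+\na p=\mathbf f$ has a unique solution $\bu=S\mathbf f\in\mathcal X$ for each $\mathbf f\in L^2$. We have $|\bu^a|+d|\na\bu^a|\ls1$. The Stokes estimate, Hardy's inequality and Proposition \ref{lin} give
\[
\e^2\|\bu\|_{H^2}\ls\|\mathbf f\|+\|\bu\|_{H^1}\ls\e^{-2}\|\mathbf f\|.
\]
Thus $\|S\mathbf R\|_{H^2}\le C_1\e^N$. Since $H^2\subset L^\infty$, the map $\bu\mapsto-S(\mathbf R+\bu\cdot\na\bu)$ has Lipschitz constant $O(\e^{N-4})$ on the ball of radius $2C_1\e^N$ in $\mathcal X$. For small $\e$ it is a contraction of that ball.
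\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertion on \eqref{pr} is Proposition \ref{prandtl}. Take $N=5$ and $\bu^\e=\bu^a+\bu$. This solution is smooth by elliptic regularity, and \eqref{est} follows from \eqref{psia}.

If $\bu^\e+\mathbf z$ is another solution, then
\[
L\mathbf z+\na p=-\bu\cdot\na\mathbf z-\mathbf z\cdot\na\bu-\mathbf z\cdot\na\mathbf z .
\]
Proposition \ref{lin} gives $\e^2\|\mathbf z\|_{H^1}\ls(\e^5+\|\mathbf z\|_{L^\infty})\|\mathbf z\|_{H^1}$, which proves (i). By (i), the solution built with any other $N$ equals $\bu^\e$ for small $\e$. On $\Omega'$, $\Delta\psi^a-A^\e$ and its derivatives are smaller than any power of $\e$, and (ii) follows. Finally $\e^{-1}v^\e(x,1-\e Y)\to-V(x,Y)$, and $V_Y(x,0)=-g'(x)$. This proves (iii).
\end{proof}

\section{Construction of approximate solutions}\label{s4}

\subsection{The Prandtl system and its solvability}

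\begin{proposition}\label{prandtl}
For $g\in\cG$, the system \eqref{pr} with \eqref{A} has exactly one solution with $U>0$ for $Y>0$. The functions $U-A$ are bounded in $\cS$, and $U\ge c\min(1,Y)$.
\end{proposition}

If $U>0$ for $Y>0$, the von Mises transformation $U(x,Y)=\cU(x,\Psi(x,Y))$ turns the equation in \eqref{pr} into
\begin{equation}\label{pme}
2\cU_x=w_{\psi\psi},\qquad w=\cU^2,\qquad \cU(x,0)=g(x).
\end{equation}
Its inverse is given by $Y=\int_0^\psi\cU^{-1}d\psi'$. We have $w_\psi=2U_Y$ and $w_x=2U_{YY}$. For any $\Phi$ put
\[
h=(\Phi/U)_Y,\qquad z=U^2h=U\Phi_Y-U_Y\Phi .
\]
A direct computation using \eqref{pr} gives
\begin{align}
\cP\Phi&=\mathcal Lh:=U(Uh_x+Vh_Y)-Uh_{YY}-3U_Yh_Y-U_{YY}h,\label{Ph}\\
\cP\Phi&=\cU\big((z/\cU)_x-z_{\psi\psi}\big),\label{Pz}
\end{align}
where the right side of \eqref{Pz} is written in the variables $(x,\psi)$. We will use the following form of Kato's inequality.

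\begin{lemma}\label{kato}
Let $I$ be an open interval, not all of $\bR$. Let $a>0$, $z$ and $f$ be smooth on $\bT\times I$, with $(az)_x-z_{\psi\psi}\le f$. Then $n(\psi)=\int_\bT z_+dx$ satisfies $-n''\le\int_\bT f_+dx$ in distributions. In particular, suppose that $f=0$ and that $z$ is bounded, continuous up to the finite ends of $I$, and nonpositive there. Then $z\le0$.
\end{lemma}

\begin{proof}
Multiply by a smooth nondecreasing function of $z$ approximating $\mathbf 1_{z>0}$. In the limit $(az_+)_x-(z_+)_{\psi\psi}\le f_+$. Now integrate in $x$. In the last case $n\ge0$ is convex, bounded, and zero at the finite ends, so $n=0$.
\end{proof}

With $z=w_1-w_2$ and $a=2/(\cU_1+\cU_2)$, this is a comparison principle for periodic sub- and supersolutions of \eqref{pme}. It proves the uniqueness in Proposition \ref{prandtl}. For existence we first treat positive $g$, with bounds that do not involve $\min g$.

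\begin{lemma}\label{lowreg}
Let $g\in\cG$ be positive. Then \eqref{pme} has a smooth positive bounded periodic solution. For each $\lambda>0$, $\cU-A$ and all its derivatives are $O(e^{-c\psi})$ on $\{\psi\ge\lambda\}$. In the variables $(x,Y)$,
\begin{equation}\label{lr}
U\ge c\min(1,Y),\qquad\text{and}\qquad |U|+|U_Y|+|U_{YY}|+|U_x|+|V|\le C\ \text{ for }Y\le1 .
\end{equation}
The constants do not depend on $\min g$.
\end{lemma}

\begin{proof}
\step{Step 1. Existence and decay.} Let $g(x_0)=\min g$. Solve \eqref{pme} for $x>x_0$ with the constant initial value $\min g$. The solution lies between $\min g$ and $\max g$, so the equation is uniformly parabolic. By comparison $\cU(x+2\pi n,\psi)$ increases with $n$. The limit is a smooth periodic solution. Its mean $\bar w$ is affine and bounded, so $\bar w\equiv A^2$.

Let $m_n$ and $M_n$ be the minimum and maximum of $\cU$ on $\{\psi=n\}$, $n\ge1$. By comparison $m_n\le\cU\le M_n$ for $\psi\ge n$. Periodicity and Harnack's inequality for $\cU-m_n$ give $M_{n+1}-m_n\le C(m_{n+1}-m_n)$. Hence $M_n-m_n$ decays geometrically. By interior estimates, $\cU-A$ and its derivatives decay exponentially. On $\{\psi\ge\lambda\}$ the constants depend only on $\lambda$, $\max g$, and a lower bound for $\cU$ on $\{\psi\ge\lambda/2\}$.

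\step{Step 2. A lower bound.} The function $r=\cU_x/\sqrt\cU$ tends to zero at infinity and solves
\begin{equation}\label{r}
r_x=\cU r_{\psi\psi}+3\cU_\psi r_\psi+\frac r\cU\Big(\cU_x-\frac34\cU_\psi^2\Big).
\end{equation}
Nonnegative functions satisfy $g'^2\le2\|g''\|_{L^\infty}g$, so $|r|\le C$ at $\psi=0$. Equation \eqref{r} excludes a negative interior minimum. Hence $r\ge-C$ and $w_{\psi\psi}\ge-C$. As $w$ is bounded, it follows that $w_\psi\le C$ everywhere and $|w_\psi|\le C$ for $\psi\ge1$.

Choose $x_1$ with $w(x_1,2)=A^2$. For a fixed small $l\in(0,1)$ we have $\cU(x_1,\psi)\ge l^2$ when $|\psi-2|\le l$. On this interval, and for $x\ge x_1$, the function
\[
\frac{l^2-(\psi-2)^2}{1+2(x-x_1)}
\]
is a subsolution of $\cU_x=(\cU\cU_\psi)_\psi$. So $\cU(x,2)\ge l^2/(1+4\pi)$ for all $x$. Comparing $w$ with affine functions of $\psi$, we obtain
\begin{equation}\label{lb}
w\ge c_0\min(\psi,2).
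\end{equation}
This makes the constants in Step 1 uniform. Since $\Psi_Y=\sqrt w$, it also gives $U\ge c\min(1,Y)$.

\step{Step 3. First derivatives of $w$.} Fix $\psi_1\in(0,1]$ with $2\psi_1\|g'\|_{L^\infty}\le c_0$ on $\cG$. On $[0,\psi_1]$ put
\[
\underline w=g^2\Big(1-\frac\psi{\psi_1}\Big)+\frac{c_0}2\Big(\psi+\frac{\psi^2}{\psi_1}\Big).
\]
Then $\underline w_x\le2\|g'\|_{L^\infty}\sqrt{\underline w}\le\sqrt{\underline w}\,\underline w_{\psi\psi}$. Also $\underline w=w$ at $\psi=0$, and $\underline w\le w$ at $\psi_1$ by \eqref{lb}. By comparison,
\begin{equation}\label{shear}
w_\psi(x,0)\ge c_0/2-g^2/\psi_1 .
\end{equation}
The maximum principle for $(w_\psi)_x=(\cU(w_\psi)_\psi)_\psi$ now gives $|w_\psi|\le C$.

By translation and scaling invariance, $w_x$, $w_\psi$ and $4w-\psi w_\psi$ all solve $(z/\cU)_x=z_{\psi\psi}$. The solution $z^*=w_\psi+(4w-\psi w_\psi)/(4\psi_1)$ is uniformly bounded, and $z^*\ge c_0/2$ at $\psi=0$ by \eqref{shear}. Lemma \ref{kato} gives $|w_x|\le Cz^*\le C$. So $U_Y$ and $U_{YY}$ are bounded.

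\step{Step 4. The bounds on $U_x$ and $V$.} At a positive interior maximum of $r$, \eqref{r} gives $\cU_x\ge\frac34\cU_\psi^2$, that is, $UU_{YY}\ge\frac34U_Y^2$. Suppose that $U$ is small at this point. Then $Y$ and $g\le U+CY$ are small, so $U_Y\ge c_0/8$ by \eqref{shear}. This contradicts the preceding inequality. Hence $U\ge c$ at the maximum, and $r=U_{YY}U^{-3/2}\le C$ there. We conclude that $|U_{YY}|\le CU^{3/2}$ everywhere. The Prandtl equation gives
\[
(V/U)_Y=-U_{YY}/U^2,\qquad U_x=U_{YY}/U-U_YV/U .
\]
As $U^{-1/2}\ls Y^{-1/2}$ on $(0,1)$, both $V/U$ and $U_x$ are bounded there.
\end{proof}

Higher derivatives will be estimated in the norm $\|\Phi\|_*=\|\Phi\|_{L^2(\bT;H^2(0,1))}$.

\begin{lemma}\label{wall}
Let $U$ be as in Lemma \ref{lowreg}. Let $\Phi$ be smooth on $\bT\times[0,1]$, with $\Phi=\Phi_Y=0$ at $Y=0$, and suppose that on this set
\[
|\cP\Phi|\le C_0|\Phi_Y|+|\beta||\Phi|+|f|,\qquad \|\beta\|\le C_0 .
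\]
There are $\lambda,C>0$, depending only on $C_0$ and the constants in \eqref{lr}, such that $h=(\Phi/U)_Y$ satisfies
\[
\|\Phi\|_*\le C\big(\|f\|+\|h\|_{L^2(\bT;H^1(\lambda,1))}\big).
\]
\end{lemma}

\begin{proof}
In this proof norms are taken in $Y\in(0,1)$ at fixed $x$. Let $\theta(Y)$ be a cutoff equal to $1$ on $[0,\lambda]$ and to $0$ beyond $2\lambda$. Put $H=\theta h$ and $J(x)=\|f\|+\|h\|_{H^1(\lambda,1)}$. Since $g>0$, we have $H(x,0)=0$. By \eqref{Ph} and \eqref{pr},
\[
\int H\mathcal LH\,dY=\frac12\frac d{dx}\|UH\|^2+\|\sqrt UH_Y\|^2-\frac12\int U_{YY}H^2dY .
\]
Moreover
\[
\|\mathcal LH-\theta\cP\Phi\|\le C_\lambda J,\qquad |\Phi|\le U\|h\|,\qquad \|\Phi_Y\|\ls\|h\|\le\|H\|+J .
\]
Hardy's inequality gives $\|H\|^2\le4\|YH_Y\|^2\ls\lambda\|\sqrt UH_Y\|^2$. For small $\lambda$ we deduce
\[
\frac d{dx}\|UH\|^2+\|\sqrt UH_Y\|^2+\frac c\lambda\|UH\|^2\le a(x)\|UH\|^2+C_\lambda J^2,\qquad a(x)=\|\beta(x,\cdot)\|^2 .
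\]
Choose $\lambda$ so that also $c/\lambda\ge C_0^2\ge\bar a$. Multiply by the periodic function $\exp(-\int_0^x(a-\bar a))$ and integrate over $\bT$. This gives $\int_\bT\|\sqrt UH_Y\|^2\ls\int_\bT J^2$. The lemma follows because $\Phi_{YY}=U_{YY}\int_0^Yh+2U_Yh+Uh_Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prandtl}]
The set of all $g+\sigma$ with $g\in\cG$ and $0<\sigma\le1$ satisfies the hypotheses on $\cG$. So it suffices to bound $U-A$ in $\cS$ for positive data, independently of their minimum, and then let $\sigma\to0$.

We bound $E_k=\|\p_x^k\Psi\|_*$ by induction on $k\ge1$. Assume that $E_j\le C$ for $j<k$. Differentiating $\Psi_Y=\cU(x,\Psi)$ gives
\begin{equation}\label{Rk}
U\big(\p_x^k\Psi/U\big)_Y=R_k .
\end{equation}
Here $R_k$ is a sum of terms $(\p^\gamma\cU)(x,\Psi)\prod_i\p_x^{j_i}\Psi$ with $|\gamma|\ge1$, $1\le j_i<k$ and $\sum j_i\le k$. On $\{Y\le1\}$, the factors with $j_i\le\max(1,k-2)$ are bounded together with their first $Y$-derivatives. Each term has at most one other factor. So $R_k$ is bounded in $L^2(\bT;H^1(\lambda,1))$ for every $\lambda>0$.

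Differentiating the Prandtl equation gives
\[
\cP\p_x^k\Psi=-\sum_{j=1}^{k-1}\binom kj\big(\p_x^j\Psi_Y\,\p_x^{k+1-j}\Psi_Y-\p_x^{k+1-j}\Psi\,\p_x^j\Psi_{YY}\big).
\]
For $k=1$ the sum is empty. For $k\ge2$ the term $j=1$ is $k(U_x\p_x^k\Psi_Y-U_{xY}\p_x^k\Psi)$, where $U_x$ is bounded and $\|U_{xY}\|\le E_1$. Each remaining term has $L^2$ norm at most
\[
CE_j\sup_x\|\p_x^{k+1-j}\Psi\|_{H^2(0,1)}\ls(1+E_k)^{1/2},
\]
by the one-dimensional Sobolev inequality in $x$. Apply Lemma \ref{wall} to $\Phi=\p_x^k\Psi-g^{(k)}Y$, noting that $\cP(g^{(k)}Y)$ is bounded by \eqref{lr}. We get $E_k\ls(1+E_k)^{1/2}$, which closes the induction.

The equation $\Psi_{YYY}=\Psi_Y\Psi_{xY}-\Psi_x\Psi_{YY}$ now bounds all derivatives of $\Psi$ on $\{Y\le1\}$. For $Y\ge1$ the coefficients in $R_k$ decay exponentially. Integrating \eqref{Rk} from $Y=1$ shows inductively that $\p_x^k\Psi$ is bounded for $k\ge1$. Hence $U-A=\cU(x,\Psi)-A$ is bounded in $\cS$.
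\end{proof}

\subsection{The linearized Prandtl system and its solvability}

Let $U$ be given by Proposition \ref{prandtl}.

\begin{lemma}\label{liou}
Let $\Phi(x,Y)=\int_0^Y(Y-Y')\omega(x,Y')dY'$ with $\omega\in L^2(\bT\times(0,\infty))$. If $\cP\Phi=0$ in distributions on $\{Y>0\}$, then $\Phi=0$.
\end{lemma}

\begin{proof}
Put $b(x)=\|\omega(x,\cdot)\|$, so that $b\in L^2(\bT)$. Then $|\Phi_Y|\le bY^{1/2}$ and $|\Phi|\le bY^{3/2}$. Since $Y\ls\Psi^{1/2}+\Psi$, the function $z=U\Phi_Y-U_Y\Phi$ satisfies
\[
|z|\ls b(x)Y^{1/2}\ls b(x)(\psi^{1/4}+\psi^{1/2}).
\]
By \eqref{Pz}, $z$ solves a parabolic equation with smooth coefficients in $\{\psi>0\}$, so it is smooth there. By Lemma \ref{kato}, $\int_\bT|z|dx$ is convex in $\psi$. It tends to zero at $0$ and is sublinear at infinity, so $z=0$. Thus $\Phi=a(x)U$. Near $Y=0$ we have $U\ge cY$ and $|\Phi|\le bY^{3/2}$, which forces $a=0$.
\end{proof}

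\begin{proposition}\label{linpr}
Let $f\in\cS$ and $b\in C^\infty(\bT)$. There are $B\in\bR$ and $\Theta\in\cS$ such that $\Phi=BY+\Theta-\Theta(x,0)$ satisfies $\cP\Phi=f$ and $\Phi_Y(x,0)=b$. They are bounded when $f$ and $b$ range over bounded sets.
\end{proposition}

\begin{proof}
Subtracting $bY\chi(Y)$, we may assume $b=0$. As before, it suffices to treat $g>0$ with bounds independent of $\min g$.

Consider $(z/\cU)_x-z_{\psi\psi}=f/\cU$ on $\bT\times(0,R)$, with zero Dirichlet data. The period map is compact, and the homogeneous problem has only the zero solution by Lemma \ref{kato}. So there is a smooth periodic solution. The Green function of $-\p_\psi^2$ with pole $\psi'$ is at most $\psi'$. Hence Lemma \ref{kato} gives
\[
\sup_\psi\int_\bT|z|dx\le\iint\psi\,\frac{|f|}\cU\,dxd\psi=\iint\Psi|f|\,dxdY\le C .
\]
Let $R\to\infty$. The limit $z$ is smooth up to $\psi=0$ and vanishes there. By interior estimates, all its derivatives are uniformly bounded on each set $\{\psi\ge\lambda\}$. Therefore $z_x-Az_{\psi\psi}$ decays rapidly with all derivatives. Solving this constant coefficient equation for each Fourier mode shows that $z-z_\infty$ does too, for a constant $z_\infty$.

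Put $\Phi=U\int_0^YzU^{-2}dY'$. Then $\cP\Phi=f$ by \eqref{Pz}, and $\Phi=\Phi_Y=0$ at $Y=0$. Suppose that $\|\p_x^j\Phi\|_*\le C$ for $j<k$. Then
\[
\cP\p_x^k\Phi+k(U_x\p_x^k\Phi_Y-U_{xY}\p_x^k\Phi)
\]
is bounded in $L^2(\bT\times(0,1))$. Differentiating $U\Phi_Y-U_Y\Phi=z$ shows that $(\p_x^k\Phi/U)_Y$ is bounded in $L^2(\bT;H^1(\lambda,1))$. So $\|\p_x^k\Phi\|_*\le C$ by Lemma \ref{wall}. The equation then bounds all derivatives of $\Phi$ on $\{Y\le1\}$. The behaviour of $z$ at infinity gives the required form of $\Phi$, with $B=z_\infty/A$.
\end{proof}

\subsection{The lower boundary layer system and its solvability}

This layer is the one found in \cite{FPZ}. We give a short proof of the statement we need.

\begin{lemma}\label{airy}
Let $f\in\cS$ and $b\in C^\infty(\bT)$. There is $\Theta\in\cS$ such that $(A\eta\p_x-\p_\eta^2)\Theta_{\eta\eta}=f$ and $\Theta_\eta(x,0)-b(x)$ is constant. It is bounded when $f$ and $b$ range over bounded sets.
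\end{lemma}

\begin{proof}
For the zero Fourier mode, integrate four times from infinity. For $k\ne0$, first solve $ikA\eta\omega-\omega''=f_k$ with $\omega(0)=0$. The associated form is coercive, uniformly in $k$:
\[
\big|\|\omega'\|^2+ikA\|\sqrt\eta\,\omega\|^2\big|\gtrsim\|\omega'\|^2+\|\sqrt\eta\,\omega\|^2\gtrsim\|\omega\|^2 .
\]
Testing with truncations of the weights $(1+\eta)^{2j}$ bounds $(1+\eta)^j\omega$ in $H^1$, by induction on $j$. The equation bounds higher derivatives with polynomial loss in $k$.

The homogeneous equation has the solution $\operatorname{Ai}((ikA)^{1/3}\eta)$, where the root has argument $\pm\pi/6$. It decays rapidly and has integral $\frac13(ikA)^{-1/3}$. Add a multiple of it to $\omega$ so that $-\int_0^\infty\omega=b_k$, and obtain $\Theta_k$ by integrating twice from infinity. Since $f_k$ and $b_k$ decay rapidly in $k$, the Fourier series converges in $\cS$.
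\end{proof}

\subsection{Higher order expansions and the approximate solution}\label{s44}

\begin{proof}[Proof of Lemma \ref{app}]
Put $\mu=\e^{1/3}$. We first construct formal series
\[
(A^\e,\psi_e,\Psi_p,\hat\Psi_p)=\sum_{j\ge0}\mu^j(A_j,\psi_j,\Psi_j,\hat\Psi_j),
\]
with $\psi_j$ harmonic and $\Psi_j,\hat\Psi_j\in\cS$. Terms with negative index are zero. The vorticity equation is
\[
\mathcal N(\psi):=\psi_y\Delta\psi_x-\psi_x\Delta\psi_y-\e^2\Delta^2\psi=0 .
\]
The outer part $\frac12A^\e y^2+\e\psi_e$ solves it exactly. The boundary conditions hold if $A_0+\p_Y\Psi_0(x,0)=g$ and
\begin{align}
&\psi_j(x,1)=\Psi_j(x,0),&&A_j+\p_Y\Psi_j(x,0)=-\p_y\psi_{j-3}(x,1)\quad(j\ge1),\label{bt}\\
&\psi_j(x,0)+\hat\Psi_{j-2}(x,0)=\text{const},&&\p_\eta\hat\Psi_j(x,0)=-\p_y\psi_j(x,0).\label{bb}
\end{align}
The restriction $j\ge1$ concerns only the second condition in \eqref{bt}.

Near the upper wall,
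\[
\mathcal N(\psi^a)=-\e^{-1}(\Xi_Y\p_x-\Xi_x\p_Y-\Delta_\e)\Delta_\e\Psi_p,\qquad \Delta_\e=\p_Y^2+\mu^6\p_x^2,
\]
where
\[
\Xi=A^\e Y+\Psi_p-\Psi_p(x,0)+\big\{\psi_e(x,1)-\psi_e(x,1-\e Y)-\tfrac12\e A^\e Y^2\big\}.
\]
Expand the braces by Taylor's formula. They carry a factor $\mu^3$, and their coefficients are polynomials in $Y$. At order zero we find the $Y$-derivative of the Prandtl equation, and we take $A_0=A$ and $\Psi_0=-\int_Y^\infty(U-A)$. At order $j\ge1$ we find
\begin{equation}\label{ht}
\p_Y\cP\big(A_jY+\Psi_j-\Psi_j(x,0)\big)=G_j .
\end{equation}
Here $G_j$ depends only on terms of index less than $j$. It lies in $\cS$, since each of its terms contains a $Y$-derivative of some $\Psi_i$.

Near the lower wall,
\[
\mathcal N(\psi^a)=\mu^3\big(A^\e\eta\p_x+\mu(\hat\Xi_\eta\p_x-\hat\Xi_x\p_\eta)-\hat\Delta\big)\hat\Delta\hat\Psi_p,\qquad\hat\Delta=\p_\eta^2+\mu^4\p_x^2,
\]
where $\hat\Xi=\hat\Psi_p-\hat\Psi_p(x,0)+\mu^{-2}(\psi_e(x,\mu^2\eta)-\psi_e(x,0))$. At order $j\ge0$ this gives
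\begin{equation}\label{hb}
(A\eta\p_x-\p_\eta^2)\p_\eta^2\hat\Psi_j=\hat G_j\in\cS,
\end{equation}
where $\hat G_j$ depends only on $A_j$ and on terms of index less than $j$.

The terms of index $j$ are found in three steps.
\begin{enumerate}
\item If $j\ge1$, apply Proposition \ref{linpr} with $f=-\int_Y^\infty G_j$. This gives $A_j$ and $\Psi_j$ satisfying \eqref{ht} and the second condition in \eqref{bt}. For $j=1,2$ the data vanish, and we take $A_j=0$ and $\Psi_j=0$.
\item Let $\psi_j$ be harmonic, with values $\Psi_j(x,0)$ at $y=1$ and $-\hat\Psi_{j-2}(x,0)$ at $y=0$.
\item Solve \eqref{hb} by Lemma \ref{airy}, with the second condition in \eqref{bb} satisfied up to a constant. Remove that constant by adding a multiple of $y-1$ to $\psi_j$. The conditions already imposed are unaffected.
\end{enumerate}

Now truncate all series at $j=n:=3N+14$. To restore the boundary conditions, subtract
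\[
Y\chi(Y)\sum_{j=n-2}^n\mu^{j+3}\p_y\psi_j(x,1)\ \text{ from }\Psi_p,\qquad
\chi(\eta)\sum_{j=n-1}^n\mu^j\hat\Psi_j(x,0)\ \text{ from }\hat\Psi_p .
\]
Define $\psi^a$ by \eqref{psia}. The Taylor remainders grow polynomially in $Y$ or $\eta$ and are always multiplied by elements of $\cS$. The cutoffs in \eqref{psia} produce errors smaller than any power of $\e$. Hence $\mathcal N(\psi^a)=O(\mu^{n-2})=O(\e^{N+4})$ uniformly in $\Omega$.

Put $\mathbf R=(\int_{1/2}^y\mathcal N(\psi^a)dy',0)$. The field $\bu^a\cdot\na\bu^a-\e^2\Delta\bu^a-\mathbf R$ is curl-free. Near $y=1/2$ it equals $\na(\frac12|\bu^a|^2-A^\e\psi^a)$, so its circulation around the strip is zero. It is therefore $-\na p^a$ for a periodic $p^a$. The remaining assertions are clear from the construction.
\end{proof}

\section{Appendix: sign-changing wall velocities}

\begin{proof}[Proof of Theorem \ref{non}]
Let $U$ solve \eqref{pr}. Multiplying the equation by $\Psi$ gives the conservation law that underlies Glauert's wall jet invariant \cite{Gla}:
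\begin{equation}\label{gl}
(U^2\Psi)_x+(UV\Psi)_Y=\big(\Psi U_Y-\tfrac12U^2\big)_Y .
\end{equation}
Integrate over $\bT\times(0,\infty)$ and use $\overline{V\Psi}=0$. This gives $A^2=\overline{g^2}>0$. The symmetry $U(x,Y)\mapsto-U(-x,Y)$ changes the sign of $A$ and exchanges the two alternatives in \eqref{nec}. So we assume $A>0$ and prove the first one. Put $M=\max g$.

\step{Step 1. A maximum principle.} We claim that for $\lambda\ne A$, every component $O$ of $\{U>\lambda\}$ meets the wall. Otherwise $Z=(U-\lambda)^3\mathbf 1_O$ is a $C^2$ function with $Z=Z_Y=0$ on the wall, and
\[
(UZ)_x+(VZ)_Y=Z_{YY}-6(U-\lambda)U_Y^2\mathbf 1_O .
\]
At infinity $Z$ tends to a constant, and $V$ is bounded with $\bar V=0$. Integration therefore gives $U_Y=0$ in $O$. A vertical segment from a point of $O$ then reaches the wall without leaving $O$, a contradiction. In particular $U\le M$.

\step{Step 2. The zeros of $U$.} For fixed $x$, $U$ solves the linear equation $U_{YY}=VU_Y+U_xU$ in $Y$ and tends to $A\ne0$. So all its zeros in $[0,\infty)$ are simple (compare \cite{Ren}). Let $n(x)$ be the number of zeros in $(0,\infty)$. Then $n$ has a constant even value $n_+$ on $I_+$ and a constant odd value $n_-$ on $I_-$. At most one zero crosses the wall at $a$ or at $b$. Hence $|n_+-n_-|=1$ and $n(a)=n(b)=\min n_\pm$.

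If $n\ge1$ everywhere, the largest zero is a continuous positive periodic function. The region above its graph then contradicts Step 1. So $n_+=n(a)=n(b)=0$ and $n_-=1$. Thus for $x\in I_-$ the function $\Psi(x,\cdot)$ decreases to a minimum $\psi_m(x)<0$, and then increases through a single zero $Y_1(x)$. Also $\Psi\ge0$ at $x=a$ and $x=b$. Integrating \eqref{gl} over $\{\Psi<0\}$ gives
\begin{equation}\label{bubble}
\int_a^bU(x,Y_1(x))^2dx=\int_a^bg^2dx .
\end{equation}

\step{Step 3. A supersolution.} For $x\in I_-$, apply the von Mises transformation where $U>0$. It gives a solution of $2\cU_x=(\cU^2)_{\psi\psi}$ on $\{\psi>\psi_m(x)\}$, which we extend continuously by zero. The derivative $\cU_x=U_{YY}/U$ is integrable, since $d\psi=U\,dY$. Define
\[
\mathcal V=M\,\Lambda\Big(\frac\psi{\sqrt{M(x-a)}}\Big),\qquad
\Lambda(\tau)=\begin{cases}\big(1-\frac1{12}(\tau-2)^2\big)_+,&\tau\le2,\\ 1,&\tau\ge2.\end{cases}
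\]
The function $\Lambda^2$ is $C^{1,1}$. Where $0<\Lambda<1$ we have $(\Lambda\Lambda')'+\frac\tau2\Lambda'=-\tau^2/24$. So $2\mathcal V_x\ge(\mathcal V^2)_{\psi\psi}$.

Subtract this inequality from the equation for $\cU$. Multiply by a nondecreasing function of $z=\cU^2-\mathcal V^2$ that vanishes near $(-\infty,0]$ and approximates $\mathbf 1_{z>0}$. Since $\cU\le M$, this multiplier has compact support in $\psi$, contained in $\{\cU>0\}$. Integrating and passing to the limit, we find that $\int(\cU-\mathcal V)_+d\psi$ is nonincreasing in $x$. It is at most $M(|\psi_m(x)|+2\sqrt{M(x-a)})$, which tends to zero as $x\downarrow a$. Hence $\cU\le\mathcal V$, and
\[
0<U(x,Y_1(x))=\cU(x,0)\le M\Lambda(0)=\tfrac23M .
\]
With \eqref{bubble} this is the first inequality in \eqref{nec}.

Finally let $g=\alpha+\delta\sin x$ and $\delta/\alpha\to\infty$. After division by $\delta^2$, both left sides in \eqref{nec} tend to $1/2$ and both right sides tend to $4/9$. So \eqref{nec} fails.
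\end{proof}

\end{document}
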